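# Teichmüller Space is $(n,\delta)$-Hyperbolic Exactly When $n\ge 3g-3+p$

Claude

*Autonomous unpublished manuscript*

Let $T$ be the Teichmüller space of a surface of genus $g$ with $p$ punctures, with the Teichmüller metric, and let $\xi=3g-3+p\ge1$. Masur and Wolf [MW] proved that $T$ is not Gromov hyperbolic when the surface is closed. Minsky [Mi] then explained the failure: parts of $T$ are, up to an additive error, sup-metric products of $\xi$ hyperbolic horoballs. It remains to ask how much of hyperbolicity survives.

Jørgensen and Lang [JL] have given this question a precise form. They define $(n,\delta)$-hyperbolicity by an inequality among $2n+2$ points, which for $n=1$ is Gromov's condition. Our main result (Theorem 3.1) is that $T$ is $(n,\delta)$-hyperbolic for some $\delta$ if and only if $n\ge\xi$. The case $n=1$ is the theorem of Masur and Wolf. The failure for all $n<\xi$ can be read off from [Mi]; the new part is that the inequality holds for $n\ge\xi$.

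We also show (Theorem 4.1) that $T$ keeps a second property of hyperbolic spaces. Any family of pairwise intersecting balls acquires a common point once the radii are increased by a constant. In other words, the Teichmüller metric is *coarsely injective*. The least such constant is
$$\tfrac14\log\xi+O(1),$$
with an error bounded independently of the surface.

The closest earlier results concern $T$ up to quasi-isometry. Eskin, Masur and Rafi [EMR] and Bowditch [Bo] showed that its large-scale rank is $\xi$. Haettel, Hoda and Petyt [HHP] showed that every hierarchically hyperbolic space, and so $T$, is quasi-isometric to a coarsely injective space. By [JL, Corollary 1.6], that auxiliary space is $(\xi,\delta)$-hyperbolic. Neither property passes through quasi-isometries: the sup-norm plane is injective and $(2,0)$-hyperbolic, while the Euclidean plane is neither coarsely injective nor $(n,\delta)$-hyperbolic for any $n$. Our results concern the Teichmüller metric itself. The proofs use no curve complexes, and they recover the upper bound on the rank.

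The approach is to turn distances into intersection numbers, and then to find a surface on which foliations with small mutual intersections are all short. The model is Haettel's use of John ellipsoids in symmetric spaces [H]. We borrow two devices. One is the tiling by rectangles dual to a curve system, which goes back to Thurston and is used to bound lengths in [AGPS]. The other is the positivity for disjoint geodesics in Riera's formula [Ri], of which we prove a weighted version.

Section 2 collects the facts and definitions we use. The main theorem is proved in §3, and the theorem on balls in §4.

## §2. Background and Notation

### §2.1. Extremal length and the Teichmüller metric

The space $T$ is homeomorphic to $\mathbf R^{2\xi}$. A *curve* is an essential, nonperipheral simple closed curve up to isotopy. Weighted curves $a=w\alpha$, $w>0$, are dense in the space $\mathcal{MF}$ of measured foliations. The intersection number $i(\cdot,\cdot)$ is continuous on $\mathcal{MF}\times\mathcal{MF}$, and $i(F,F)=0$.

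Write $|F|_x=\operatorname{ext}_x(F)^{1/2}$ for the square root of extremal length. It is continuous in $(x,F)$ and homogeneous of degree one in $F$, and its unit ball in $\mathcal{MF}$ is compact. We use Kerckhoff's formula [K] and Minsky's inequality (see [GM]):
$$e^{d(x,y)}=\sup_{F\ne0}\frac{|F|_x}{|F|_y},\qquad i(F,G)\le |F|_x|G|_x. \tag{2.1}$$

Call $(F,G)$ a *unit pair* if $F$ and $G$ are the vertical and horizontal foliations of a holomorphic quadratic differential of area one. Then $i(F,G)=1$, and $(e^sF,e^{-s}G)$ is again a unit pair. By Teichmüller's theorem, any two points $x,y$ at distance $D$ admit a unit pair with $|F|_x=|G|_y=e^{-D/2}$. Together with (2.1), this gives
$$e^{d(x,y)}=\max\{i(F,G): |F|_x\le1,\ |G|_y\le1\}. \tag{2.2}$$

If finitely many weighted curves fill the surface, the sum of their hyperbolic lengths is a smooth proper function on $T$. Hyperbolic length squared is at most area times extremal length, so the maximum of their extremal lengths is also proper.

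### §2.2. Rotations and Jenkins–Strebel differentials

Let $q$ have area one, and let $F_\theta$, $\theta\in\mathbf R/\pi\mathbf Z$, be the foliation $|\operatorname{Re}(e^{i\theta}q^{1/2})|$. This is a continuous loop in $\mathcal{MF}$, and $(F_\theta,F_{\theta+\pi/2})$ is a unit pair. The $q$-geodesic representative of a curve realizes its intersection number with every $F_\theta$ at once. Hence, for curves $G$ and by continuity for all $G\in\mathcal{MF}$,
$$i(F_\theta,G)\le|\cos\theta|\,i(F_0,G)+|\sin\theta|\,i(F_{\pi/2},G). \tag{2.3}$$

Let $a_j=w_j\alpha_j$ be weighted curves that are disjoint and distinct. The extremal length of $\sum a_j$ is the area $\sum w_j^2/\operatorname{mod}(C_j)$ of the Jenkins–Strebel differential whose cylinders $C_j$ have heights $w_j$. Thus
$$\operatorname{ext}_x\Big(\sum a_j\Big)\ge\sum\operatorname{ext}_x(a_j). \tag{2.4}$$

For a weighted curve $a$, let $x_a(t)$ be a Teichmüller geodesic with vertical foliation $a$, parametrized so that $|a|_{x_a(t)}=e^{-t}$. Kerckhoff [K] (see also [W, Theorem 1.1]) showed that
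$$\lim_{t\to\infty}e^{-t}|G|_{x_a(t)}=i(a,G)\qquad\text{for all }G\in\mathcal{MF}. \tag{2.5}$$

### §2.3. Hyperbolicity in higher rank

Let $I_n=\{\pm1,\dots,\pm(n+1)\}$.

**Definition 2.1** ([JL]). A metric space is *$(n,\delta)$-hyperbolic* if for every family of points $(x_j)_{j\in I_n}$ there is a permutation $\tau\ne-\mathrm{id}$ of $I_n$ with
$$\sum_{j}d(x_j,x_{-j})\le\sum_{j}d(x_j,x_{\tau(j)})+2\delta. \tag{$*$}$$

For $n=1$ this is equivalent to Gromov's four-point condition [JL, Proposition 2.2]. The condition for $n$ implies the condition for every larger $n$, by extending $\tau$ by $-\mathrm{id}$.

**Definition 2.2.** The *Helly constant* of a metric space is the infimum of the numbers $h\ge0$ with the following property. For any family of points $x_j$ and radii $r_j$ with $d(x_j,x_k)\le r_j+r_k$ for all $j,k$, some point $z$ satisfies $d(z,x_j)\le r_j+h$ for all $j$. The space is *coarsely injective* if this constant is finite.

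## §3. Main Theorem

**Theorem 3.1.** *Teichmüller space with the Teichmüller metric is $(n,\delta)$-hyperbolic for some $\delta$ if and only if $n\ge\xi$. For such $n$ one may take $\delta=(\xi+1)\log 4\xi$.*

**Proof.** We will show that a failure of $(*)$ for $n=\xi$ produces $\xi+1$ unit pairs that are almost disjoint from one another, and that there is no room for so many. We begin with a continuous family of surfaces on which prescribed curves are short.

**Lemma 3.2.** *Let $a_1,\dots,a_m$ be weighted curves with distinct underlying curves, and let $\eta>0$. There is a continuous map $\Phi$ from the simplex of probability vectors $(t_1,\dots,t_m)$ to $T$ such that, whenever $t_j$ is a largest coordinate of $t$,*
$$\operatorname{ext}_{\Phi(t)}(a_j)\le\eta+\sum_{k:\,t_k>0}i(a_j,a_k).$$

**Proof of Lemma 3.2.** Write $a_j=w_j\alpha_j$. We may assume that the curves fill, by adding curves and afterwards restricting to a face. Place them in minimal position without triple points. The dual cell decomposition has one quadrilateral for each crossing, and we put the punctures at its vertices.

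Fix $\epsilon>0$ and set $l_j=w_j(t_j+\epsilon)$. Make each quadrilateral a Euclidean rectangle in which the sides crossed by $\alpha_j$ have length $l_j$. This defines a point $\Phi(t)\in T$. It is continuous in $t$, since nearby parameters are related by piecewise affine maps of dilatation close to one.

As $\alpha_j$ is simple, the rectangles along it form a cylinder with embedded interior. Its height is $l_j$ and its circumference is $\sum_k l_k\,i(\alpha_j,\alpha_k)$. Therefore
$$\operatorname{ext}_{\Phi(t)}(a_j)\le\sum_k\frac{t_k+\epsilon}{t_j+\epsilon}\,i(a_j,a_k).$$
If $t_j$ is largest, each ratio is at most $1$, and those with $t_k=0$ are at most $m\epsilon$. Now take $\epsilon$ small. ∎

**Lemma 3.3.** *Let $(G_j,G_{-j})$, $1\le j\le\xi+1$, be unit pairs. Then $i(G_j,G_k)\ge1/(4\xi)$ for some $j,k\in I_\xi$ with $|j|\ne|k|$.*

**Proof of Lemma 3.3.** Suppose not. For $j\le\xi$, let $F^j_\theta$ be the loop of §2.2 associated with the $j$th pair. Divide this loop into a polygon with vertices at $\theta=\pi l/(2N)$, $l\in\mathbf Z/2N\mathbf Z$. Take $N$ so large that consecutive vertices have intersection number less than $1/(2\xi)$.

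Form the simplicial join of these $\xi$ polygons and the two-point set $\{G_{\xi+1},G_{-\xi-1}\}$. This is a sphere $S^{2\xi}$ whose simplices have at most $2\xi+1$ vertices. Its antipodal map sends $\theta$ to $\theta+\pi/2$ in each polygon and exchanges the last two points.

Each vertex $v$ is labeled by a foliation $a_v$, and $i(a_v,a_{-v})=1$. Labels of adjacent vertices have intersection number less than $1/(2\xi)$. For vertices in different factors of the join, this follows by applying (2.3) in each variable, which costs a factor of at most $2$.

Perturb the labels to weighted curves with distinct underlying curves. If the perturbation is small, there are $b,\eta>0$ such that
$$i(a_v,a_{v'})\le b\ \text{ for adjacent }v,v',\qquad i(a_v,a_{-v})>2\xi b+\eta\ \text{ for all }v.$$

Barycentric coordinates and Lemma 3.2 give a continuous map $\Phi:S^{2\xi}\to T\cong\mathbf R^{2\xi}$. By the Borsuk–Ulam theorem, $\Phi(t)=\Phi(-t)=x$ for some $t$. If the largest coordinate of $t$ is at the vertex $v$, then that of the antipode $-t$ is at $-v$. So both $a_v$ and $a_{-v}$ have extremal length at most $2\xi b+\eta$ on $x$. By (2.1), $i(a_v,a_{-v})\le2\xi b+\eta$, a contradiction. ∎

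To pass from intersection numbers back to distances, we use the following special case of a theorem of Miyachi [My].

**Lemma 3.4.** *For weighted curves $a$ and $b$,*
$$\lim_{t\to\infty}\exp\big(d(x_a(t),x_b(t))-2t\big)=i(a,b).$$

**Proof of Lemma 3.4.** The sets $K_a(t)=\{F:|F|_{x_a(t)}\le e^{-t}\}$ are compact and contain $a$. By (2.1) they decrease with $t$. By (2.2), the quantity in question is the maximum of $i$ on $K_a(t)\times K_b(t)$. It therefore tends to the maximum of $i$ on $\bigcap_tK_a(t)\times\bigcap_tK_b(t)$, which is at least $i(a,b)$.

If $F\in\bigcap_tK_a(t)$, then $i(F,\cdot)\le i(a,\cdot)$ by (2.1) and (2.5). The same holds for $b$. So every pair $(F,G)$ in the product satisfies $i(F,G)\le i(a,G)\le i(a,b)$. ∎

**Conclusion of the proof of Theorem 3.1.** For sufficiency we need only treat $n=\xi$. Let $\delta=(\xi+1)\log4\xi$, and suppose that points $(x_j)_{j\in I_\xi}$ violate $(*)$ for every $\tau\ne-\mathrm{id}$. Put
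$$D_j=d(x_j,x_{-j}),\qquad u(j,k)=d(x_j,x_k)-\tfrac12(D_j+D_k).$$
Then $u(j,-j)=0$, and $\sum_ju(j,\tau(j))<-2\delta$ for all $\tau\ne-\mathrm{id}$.

Consider the directed graph on $I_\xi$ with an edge $j\to l$ of weight $u(j,-l)$ for each $l\ne j$. A simple cycle defines a permutation $\tau\ne-\mathrm{id}$: set $\tau(j)=-l$ along its edges, and $\tau(j)=-j$ elsewhere. So the cycle has weight less than $-2\delta$. It has at most $2\xi+2$ edges, and there are finitely many simple cycles. Hence there is $\eta>\log4\xi$ such that no cycle has positive weight after $\eta$ is added to every edge.

With these new weights, let $H(l)$ be the largest weight of a path ending at $l$, the empty path included. Then
$$u(j,k)+H(j)-H(-k)\le-\eta\qquad(k\ne-j).$$
Average this with the same inequality for $(k,j)$. With $s_j=\frac12(H(j)-H(-j))=-s_{-j}$, we get
$$u(j,k)+s_j+s_k\le-\eta\qquad(k\ne-j). \tag{3.1}$$

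By §2.1 there are unit pairs $(G_j,G_{-j})$ with $|G_j|_{x_j}=e^{s_j-D_j/2}$ for all $j\in I_\xi$. For $|j|\ne|k|$, formulas (2.2) and (3.1) give
$$i(G_j,G_k)\le e^{u(j,k)+s_j+s_k}\le e^{-\eta}<\frac1{4\xi}.$$
This contradicts Lemma 3.3.

Now let $n<\xi$. Take a pants decomposition $\beta_1,\dots,\beta_\xi$. Choose weighted curves $\gamma_j$ with $i(\beta_j,\gamma_j)=1$ and $i(\beta_k,\gamma_j)=0$ for $k\ne j$. For $1\le j\le n+1$, set $a_j=N\beta_j$ and $a_{-j}=\gamma_j/N$. Given $\epsilon\in(0,1)$, for large $N$ we have $i(a_j,a_{-j})=1$ and $i(a_j,a_k)\le\epsilon$ for all $k\ne-j$.

Put $x_j=x_{a_j}(t)$. By Lemma 3.4, for each $\tau\ne-\mathrm{id}$,
$$\exp\Big(\sum_jd(x_j,x_{\tau(j)})-\sum_jd(x_j,x_{-j})\Big)\longrightarrow\prod_ji(a_j,a_{\tau(j)})\le\epsilon .$$
As $\epsilon$ is arbitrary, no $\delta$ satisfies $(*)$. ∎

**Remark.** An $(n,\delta)$-hyperbolic space has asymptotic rank at most $n$ [JL, Proposition 2.7]. So Theorem 3.1 implies that arbitrarily large boxes in $\mathbf R^{\xi+1}$ do not admit uniform quasi-isometric embeddings in $T$. This is the upper bound in the rank theorem of [EMR] and [Bo]. We do not claim that our value of $\delta$ is optimal.

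## §4. Intersections of Balls

**Theorem 4.1.** *There is an absolute constant $C$ such that the following hold for every surface with $\xi\ge1$.*

(a) *If $A\subset\mathcal{MF}$ is relatively compact and $i(F,G)\le1$ for all $F,G\in A$, then some $x\in T$ satisfies $\operatorname{ext}_x(F)\le\min(2\xi,\,C\sqrt\xi)$ for all $F\in A$.*

(b) *The Teichmüller metric is coarsely injective, and its Helly constant $h$ satisfies*
$$\tfrac14\log(\xi/20)\le h\le\tfrac12\log\min(2\xi,\,C\sqrt\xi).$$

**Proof.** Call a finite filling set of weighted curves *admissible* if its underlying curves are distinct and its pairwise intersection numbers are at most $1$. Let
$$\kappa=\sup_{A\text{ admissible}}\ \min_{x\in T}\ \max_{a\in A}\ \operatorname{ext}_x(a).$$
We first reduce both statements to estimates for $\kappa$.

**Lemma 4.2.** *Statement (a) holds with the bound $\kappa$, and $h=\frac12\log\kappa$.*

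**Proof of Lemma 4.2.** Let $A$ be as in (a). Add to it a finite filling set $A_0$ of curves, with weights so small that the hypothesis persists. The set of $x$ satisfying the bound on $A_0$ is compact. By the finite intersection property, we may therefore assume that $A$ is finite.

Scale $A$ by factors increasing to $1$ and approximate by admissible sets containing the scaled copies of $A_0$. The resulting points of $T$ stay in a compact set, and any limit point satisfies the bound on $A$.

Now suppose $d(x_j,x_k)\le r_j+r_k$ for all $j,k$, and let
$$A=\bigcup_j\{F:|F|_{x_j}\le e^{-r_j}\}.$$
By (2.2), intersection numbers on $A$ are at most $1$. By (2.1), $|F|_{x_k}\le e^{r_k}$ on $A$ for any fixed $k$, so $A$ is relatively compact. Take $z$ with $|F|_z\le\sqrt\kappa$ on $A$. Then $|F|_z\le\sqrt\kappa\,e^{r_j}|F|_{x_j}$ for all $F$, so $d(z,x_j)\le r_j+\frac12\log\kappa$.

Conversely, let $h'>h$, and scale an admissible set by a factor slightly less than $1$. By Lemma 3.4, for large $t$ the points $x_a(t)$ are pairwise within distance $2t$. So some $z$ is within $t+h'$ of all of them, and (2.1) gives $|a|_z\le e^{h'}$ for each $a$. Hence $\kappa\le e^{2h}$. ∎

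**Lemma 4.3.** $\sqrt{\xi/20}\le\kappa\le2\xi$.

**Proof of Lemma 4.3.** Let $A$ be admissible, let $E(x)=\max_A\operatorname{ext}_x(a)$, and let $\eta>0$. The open sets $\{x:\operatorname{ext}_x(a)>E(x)-\eta\}$ cover $T$, which has covering dimension $2\xi$. So there is a subordinate partition of unity $t(x)=(t_a(x))$ with at most $2\xi+1$ nonzero terms at each point.

With $\Phi$ as in Lemma 3.2, the map $x\mapsto\Phi(t(x))$ sends $T\cong\mathbf R^{2\xi}$ into a compact set. By Brouwer's theorem it has a fixed point $x$. If $t_a(x)$ is a largest coordinate, then $E(x)-\eta<\operatorname{ext}_x(a)\le2\xi+\eta$. This proves the upper bound.

For the lower bound, take $\beta_j$ and $\gamma_j$ as in §3. Each $\beta_j$ shares a pair of pants with at most four others. So we can select at least $\xi/5$ of the $\beta_j$, no two sharing a pair of pants, and then the corresponding $\gamma_j$ are disjoint.

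Arrange $k^2$ of the selected indices in a square array, with $k\ge\sqrt{\xi/20}$. Let $A$ consist of the $k$ row sums of the $\beta_j$ and the $k$ column sums of the $\gamma_j$. Intersection numbers on $A$ are $0$ or $1$. By (2.4) and (2.1), for every $x$,
$$\sum_{F\in A}\operatorname{ext}_x(F)\ge\sum_j\big(\operatorname{ext}_x(\beta_j)+\operatorname{ext}_x(\gamma_j)\big)\ge2k^2 .$$
As $A$ has $2k$ elements, Lemma 4.2 gives $\kappa\ge k$. ∎

It remains to prove that $\kappa\le C\sqrt\xi$. We will construct a vector field on $T$ that has a zero, and show that this bound holds at any zero. From now on $c$, $C$ and the constants implied by $\lesssim$ and $\asymp$ are positive and absolute. Fix $\lambda=2/5$; what matters is that $\frac13<\lambda<\frac12$.

### §4.1. A pairing of geodesics

Let $\varphi_s$ be the geodesic flow, and let $\bar v$ be the base point of a unit tangent vector $v$. For $v$ tangent to the hyperbolic plane $\mathbf H$, let $\zeta_v$ be the conformal map from $\mathbf H$ to the strip $|\operatorname{Im}\zeta|<\pi/2$ that sends the base point of $\varphi_sv$ to $s$. Define
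$$q_v=\operatorname{sech}(\lambda\zeta_v)\,d\zeta_v^2,\qquad L_v(q)=\operatorname{Re}\int_{\mathbf R}\operatorname{sech}(\lambda s)\,q(\varphi_sv)\,ds,\qquad B(v,v')=L_{v'}(q_v).$$
On the closed strip,
$$|\operatorname{sech}\lambda\zeta|\asymp e^{-\lambda|\operatorname{Re}\zeta|},\qquad|\arg\operatorname{sech}\lambda\zeta|\le\lambda\pi/2<\pi/4. \tag{4.1}$$
In particular $q_v$ is integrable and is bounded on unit vectors, and $B$ is continuous.

If the geodesics of $v$ and $v'$ cross transversally, write $v=\varphi_su$ and $v'=\varphi_{s'}u'$ with $u,u'$ based at the crossing. In that case set $\chi(v,v')=e^{-\lambda(|s|+|s'|)}$. Otherwise set $\chi(v,v')=0$.

**Lemma 4.4.** $B(v,v')\ge c\,\mathbf 1_{\{\operatorname{dist}(\bar v,\bar v')\le1\}}-C\chi(v,v')$.

**Proof of Lemma 4.4.** In the noncrossing case, put $u=v$, $u'=v'$ and $s=s'=0$. In both cases let $f=\zeta_u\circ\zeta_{u'}^{-1}$. Then
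$$B(v,v')=\operatorname{Re}\int_{\mathbf R}\operatorname{sech}\lambda(\zeta-s')\ \operatorname{sech}\lambda(f(\zeta)-s)\ f'(\zeta)^2\,d\zeta .$$

The function $e^f$ is a Möbius function of $z=e^\zeta$. So $f'$ is bounded as $\operatorname{Re}\zeta\to\pm\infty$. Also, $f$ extends holomorphically across the two boundary lines of the strip, except at endpoints of the geodesic of $v$. On these lines $f'$ is real and nonzero, so by (4.1) the integrand has positive real part there.

If the geodesics do not cross, one boundary line contains no such endpoint. Moving the contour to that line gives $B>0$.

Suppose they cross. Reversing $v$ and reflecting the picture if necessary, we may assume that the forward and backward endpoints of $u$ are $\pm(\rho+i\pi/2)$ with $\rho\ge0$. With $z_+=ie^\rho$ and $z_-=-ie^{-\rho}$, we have
$$|e^{f}|=e^\rho\,\frac{|z-z_-|}{|z-z_+|},\qquad f'=\frac z{z-z_-}-\frac z{z-z_+}.$$
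Move the contour to the upper boundary line, with a detour along the semicircle of radius $1$ about $\rho+i\pi/2$. On the semicircle, $|z|$, $|z-z_+|$ and $|z-z_-|$ are all comparable to $e^\rho$. So $\operatorname{Re}f=\rho+O(1)$ and $f'=O(1)$ there. Discarding the positive contribution of the line, we obtain
$$B\ge-Ce^{-\lambda(|\rho-s|+|\rho-s'|)}.$$
Since $f$ is odd, the lower boundary line gives the same estimate with $-\rho$ in place of $\rho$. One of the two sums $|\pm\rho-s|+|\pm\rho-s'|$ is at least $|s|+|s'|$. Hence $B\ge-C\chi$.

Finally, the pairs with $\operatorname{dist}(\bar v,\bar v')\le1$ form a compact set modulo isometries, and the noncrossing pairs form a closed subset on which $B>0$. So $B\ge c$ on an open neighborhood of that subset. Off the neighborhood, $\chi$ is bounded away from zero. Increasing $C$ gives the lemma. ∎

Represent $x\in T$ by a hyperbolic surface $X=\mathbf H/\Gamma$. For a weighted curve $a=w\alpha$, orient the geodesic $\alpha$, and let $\nu_a$ be $w$ times arclength on its lift to the unit tangent bundle of $X$. This measure is flow invariant.

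We consider measures $\mu$ that are finite sums of nonnegative continuous functions times measures $\nu_a$. Write $\tilde\mu$ for the $\Gamma$-invariant lift of $\mu$. The Poincaré series
$$\Theta_\mu=\int q_v\,d\tilde\mu(v)$$
converges absolutely and locally uniformly, because $q_v$ is integrable and $\mu$ is finite. It belongs to the space $\operatorname{QD}(X)$ of integrable holomorphic quadratic differentials. Dually,
$$W_\mu(q)=\int L_v(q)\,d\mu(v)$$
is a real linear functional on $\operatorname{QD}(X)$, that is, a tangent vector to $T$ at $x$.

On pairs $(v,v')$ modulo $\Gamma$, use the measure induced by $\tilde\mu\times\tilde\mu'$. Let $N_r(\mu,\mu')$ be the mass of the pairs with $\operatorname{dist}(\bar v,\bar v')\le r$, and let $Z(\mu,\mu')$ be the integral of $\chi$. Integrating Lemma 4.4 gives
$$W_{\mu'}(\Theta_\mu)\ge cN_1(\mu,\mu')-CZ(\mu,\mu'). \tag{4.2}$$

### §4.2. Cells

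Partition $X$ into the Voronoi cells $U$ of a maximal $\frac14$-separated set. Each cell contains the ball of radius $\frac18$ about its center and lies in the closed ball of radius $\frac14$. Write $|U|$ for its area. Lifting centers to $\mathbf H$, and applying Bishop–Gromov volume comparison in $X$, we find that
$$\text{the cells within distance $r$ of $U$ number $\lesssim e^r$ and have total area $\lesssim e^r|U|$.} \tag{4.3}$$
In particular, nearby cells have comparable areas.

Let $\mu(U)$ be the mass of the vectors based in $U$, and put $\|\mu\|^2=\sum_U\mu(U)^2/|U|$. Then
$$N_1(\mu,\mu')\gtrsim\sum_U\frac{\mu(U)\mu'(U)}{|U|},\qquad N_2(\mu,\mu')\lesssim\|\mu\|\,\|\mu'\|. \tag{4.4}$$

To see this, let $K_r(o,o')$ count the lifts of $o'\in X$ within distance $r$ of a fixed lift of $o\in X$. Then $N_r$ is the integral of $K_r$ against $\mu\times\mu'$. The integral of $K_r(o,\cdot)$ over $X$ is the area of an $r$-ball in $\mathbf H$, and $K_r(o,o')\le K_{r+\operatorname{dist}(o',o'')}(o,o'')$.

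Integrating $K_2(o,o')\le K_3(o,o'')$ over $o''\in U$ gives $K_2(o,o')\lesssim1/|U|$ for $o'\in U$. Integrating $K_{1/4}(o,o'')\le K_1(o,o')$ over the $\frac14$-ball about $o$ gives $K_1(o,o')\gtrsim1/|U|$ for $o,o'\in U$. These bounds, with (4.3) and the Cauchy–Schwarz inequality, prove (4.4).

For a weighted curve $a$, set
$$y_U(a)=\frac{\nu_a(U)}{|U|^{1/2}},\qquad Y_U(a)=\sum_{\operatorname{dist}(U,V)\le2}y_V(a).$$

**Lemma 4.5.** *There is a set $\mathcal C$ of $\lesssim\xi$ cells such that $\operatorname{ext}_x(a)\lesssim\sum_{U\in\mathcal C}y_U(a)^2$ for every weighted curve $a$.*

**Proof of Lemma 4.5.** Write $a=w\alpha$. Let $J(o)$ count the lifts of $\alpha$ within distance $1$ of a lift of $o$. Consider a conformal metric, given by a density $\varrho$ times the hyperbolic metric. The equidistant curves at signed distance $r\in[-1,1]$ from $\alpha$ are homotopic to $\alpha$. Averaging their lengths shows that the $\varrho$-length of the homotopy class is at most $\frac12\int_X\varrho J$. By Cauchy–Schwarz, $\operatorname{ext}_x(\alpha)\le\int_XJ^2$.

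For $o\in U$ we have $wJ(o)\le\int K_2(o,\bar v)\,d\nu_a(v)\lesssim Y_U(a)/|U|^{1/2}$. Hence
$$\operatorname{ext}_x(a)\lesssim\sum_Uy_U(a)^2 .$$
We must discard most of the cells in the thin part.

Fix a small absolute $\epsilon$. Let $\mathcal C$ consist of the cells whose centers have injectivity radius at least $\epsilon$, together with the cells meeting the $1$-neighborhood $N_\beta$ of a simple closed geodesic $\beta$ of length less than $2\epsilon$. Cells of the first kind have area $\gtrsim1$, and there are at most $\xi$ geodesics $\beta$, each contributing $O(1)$ cells. So $\#\mathcal C\lesssim\xi$.

By the collar theorem [Bu, Chapter 4], the unit ball about the center of any other cell lies in a standard cusp neighborhood or in the standard collar of such a $\beta$. Simple closed geodesics do not enter the cusp neighborhoods.

Consider the collar of $\beta$, of length $\ell$, and let $r$ be the distance to $\beta$. The level curves of $r$ have length $\ell\cosh r\lesssim1$. So for each integer $k\ge0$ there are $O(1)$ of the remaining cells with center in $k\le r<k+1$, and each has area $\asymp\ell e^k$.

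Each of these cells satisfies $\nu_a(U)\le\nu_a(N_\beta)$. This is clear if $\alpha=\beta$. Otherwise, since $\alpha$ is simple, every arc of $\alpha$ in the collar crosses $\beta$. If it does so at angle $\theta$, then $\sinh r=\sin\theta\,\sinh|s|$, where $s$ is arclength from the crossing. Thus $|s|$ is a concave function of $r$, and the arc spends no more time in any $r$-interval of length at most $1$ than in $[0,1]$.

The remaining cells in this collar therefore contribute $\lesssim\nu_a(N_\beta)^2/\ell$. The $O(1)$ cells meeting $N_\beta$ have area $\lesssim\ell$, so this is $\lesssim\sum_{U\cap N_\beta\ne\emptyset}y_U(a)^2$. ∎

### §4.3. The vector field

Fix a continuous function $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $o\in X$ put
$$\sigma_a(o)=\frac{\int\psi(\operatorname{dist}(o,\bar v))\,d\nu_a(v)}{(\text{area of the unit ball about }o\text{ in }X)^{1/2}}.$$
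This function does not involve the cells, and it varies continuously with $X$. By (4.3),
$$y_U(a)\lesssim\sigma_a\lesssim Y_U(a)\quad\text{on }U. \tag{4.5}$$

**Lemma 4.6.** *Let $A$ be admissible, let $(t_a)$ be a probability vector on $A$, and let $\mu=\sum t_a\sigma_a\nu_a$. If $W_\mu=0$, then $\sum t_a\operatorname{ext}_x(a)\lesssim\sqrt\xi$.*

**Proof of Lemma 4.6.** Put
$$m_U=\sum_at_aY_U(a)^2,\qquad\Lambda^2=\sum_Um_U^2 .$$
By Lemma 4.5 and Cauchy–Schwarz, $\sum t_a\operatorname{ext}_x(a)\lesssim\sqrt\xi\,\Lambda$. So it suffices to show that $\Lambda\lesssim1$.

By (4.4), (4.5) and (4.3),
$$N_1(\mu,\mu)\gtrsim\sum_U\Big(\sum_at_ay_U(a)^2\Big)^2\gtrsim\Lambda^2 .$$
Since $W_\mu=0$, inequality (4.2) gives
$$\Lambda^2\lesssim Z(\mu,\mu). \tag{4.6}$$

We next claim that for each integer $j$, the measure $\mu_j=(\varphi_{-j})_*\mu$ satisfies
$$\|\mu_j\|\lesssim e^{|j|/3}\Lambda. \tag{4.7}$$
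Let $\nu_a(U,V)$ be the $\nu_a$-mass of the vectors based in $U$ whose images under $\varphi_{-j}$ are based in $V$. By flow invariance, its sum over $V$ is $\nu_a(U)$ and its sum over $U$ is $\nu_a(V)$. By (4.5),
$$\mu_j(V)\lesssim\sum_{a,U}t_aY_U(a)\,\nu_a(U,V).$$

Let $R=e^{|j|/3}$. The terms with $Y_U(a)\le R\,Y_V(a)$ sum to at most $R|V|^{1/2}m_V$, which is consistent with (4.7). Let $P(U,V)$ be the sum over $a$ of the other terms. It vanishes unless $\operatorname{dist}(U,V)\le|j|$. Using $\nu_a(V)\le|V|^{1/2}Y_V(a)$, and the same bound for $U$, we get
$$P(U,V)\le R^{-1}|V|^{1/2}m_U,\qquad\sum_VP(U,V)\le|U|^{1/2}m_U .$$
By (4.3) and Cauchy–Schwarz, the sum of $|U|^{1/2}$ over the cells within distance $|j|$ of $V$ is $\lesssim e^{|j|}|V|^{1/2}$. Therefore, omitting cells with $m_U=0$,
$$\Big(\sum_UP(U,V)\Big)^2\le\sum_U\frac{P(U,V)|U|^{1/2}}{m_U}\cdot\sum_U\frac{P(U,V)m_U}{|U|^{1/2}}\lesssim\frac{e^{|j|}|V|}{R}\sum_U\frac{P(U,V)m_U}{|U|^{1/2}} .$$
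Dividing by $|V|$ and summing over $V$ gives the bound $e^{|j|}R^{-1}\Lambda^2=R^2\Lambda^2$. This proves (4.7).

Now let $Z_{jk}$ be the mass of the crossing pairs $(v,v')$ with $(s,s')\in[j,j+1)\times[k,k+1)$. Then
$$Z(\mu,\mu)\lesssim\sum_{j,k}e^{-\lambda(|j|+|k|)}Z_{jk}.$$
We bound $Z_{jk}$ in two ways. First, for such a pair, $\varphi_{-j}v$ and $\varphi_{-k}v'$ are based within distance $2$ of each other. So (4.4) and (4.7) give
$$Z_{jk}\le N_2(\mu_j,\mu_k)\lesssim e^{(|j|+|k|)/3}\Lambda^2. \tag{4.8}$$

Second, modulo $\Gamma$, crossing pairs of lifts of two curves correspond to their intersection points on $X$. Let $U,V$ range over pairs of cells with $\operatorname{dist}(U,V)\le|j|+|k|+2$. By (4.5), the hypothesis $i(a,b)\le1$, Cauchy–Schwarz and (4.3),
$$Z_{jk}\lesssim\sum_{a,b}t_at_b\,i(a,b)\max_{U,V}Y_U(a)Y_V(b)\le\Big(\sum_{U,V}m_Um_V\Big)^{1/2}\lesssim e^{(|j|+|k|)/2}\Lambda. \tag{4.9}$$

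Since $\lambda>\frac13$, (4.8) provides an absolute $j_0$ such that the terms with $|j|+|k|>j_0$ can be absorbed into the left side of (4.6). Applying (4.9) to the remaining terms gives $\Lambda^2\lesssim\Lambda$. ∎

**Conclusion of the proof of Theorem 4.1.** Let $A$ be admissible and let $E(x)=\max_A\operatorname{ext}_x(a)$. Take the probability vector $t_a(x)$ proportional to $\max\big(0,\operatorname{ext}_x(a)-E(x)/2\big)$, and set $\mu=\sum t_a(x)\sigma_a\nu_a$. The geodesics, the functions $\sigma_a$ and the weights all vary continuously with $x$. So $W(x)=W_\mu$ is a continuous vector field on $T$.

At a zero of $W$, Lemma 4.6 gives $E(x)\lesssim\sqrt\xi$. We show that a zero exists.

Let $\mathcal L$ be the sum of the weighted hyperbolic lengths of the elements of $A$, and let $\nu=\sum_{b\in A}\nu_b$. Gardiner's formula [Ga] says that the differential of the length of a curve is $\frac2\pi\sum d\zeta^2$, summed over the strip coordinates of its lifts. Since $\int_{\mathbf R}\operatorname{sech}\lambda(\zeta-s)\,ds=\pi/\lambda$ throughout the strip, we have
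$$d\mathcal L(W)=\frac{2\lambda}{\pi^2}\,W_\mu(\Theta_\nu).$$

Put $y(a)=\max_Uy_U(a)$. By (4.4) and (4.5), and by counting crossings as in (4.9),
$$N_1(\nu,\mu)\gtrsim\sum_at_a\,y(a)^3,\qquad Z(\nu,\mu)\lesssim\#A\sum_at_a\,y(a).$$
Lemma 4.5 gives $y(a)^2\gtrsim E(x)/\xi$ whenever $t_a>0$. So by (4.2), $d\mathcal L(W)>0$ once $E(x)$ is large enough. As $E$ is proper, this holds outside a compact set.

Choose a sublevel set of $\mathcal L$ containing that compact set in its interior. The proper function $\mathcal L$ has no critical points outside this interior. So the sublevel set is a compact manifold with boundary and a deformation retract of $T$, and its Euler characteristic is $1$. The field $W$ points outward along its boundary. By the Poincaré–Hopf theorem, $W$ has a zero.

Thus $\kappa\le C\sqrt\xi$, and Lemmas 4.2 and 4.3 give (a) and (b). ∎

**Remark.** The injective hull of $T$ consists of the functions $f$ with $f(x)=\sup_y(d(x,y)-f(y))$, and the distance from $f$ to $x\in T$ is $f(x)$. Applying Theorem 4.1 to the radii $f(y)$ shows that $T$ is $h$-dense in its injective hull. By [L, Proposition 3.8], an injective space carries constant-speed geodesics satisfying the inequality below with $h=0$. Moving their points back to $T$, we obtain maps $\gamma_{xy}:[0,1]\to T$ joining $x$ to $y$ that are geodesic up to an additive error $2h$ and satisfy
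$$d(\gamma_{xy}(t),\gamma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y')+2h .$$
Teichmüller geodesics themselves need not even fellow travel [Ra]. So the Teichmüller metric is nonpositively curved up to an additive error, for a suitable choice of paths.
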